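# Close Bounds on the Entropy of Three-dimensional Folding of the Triangular Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of foldings of a triangular lattice of $N_\Delta$ triangles on the Face Centred Cubic lattice grows like $q_{3d}^{N_\Delta}$. We show that $1.4525<q_{3d}<1.4589$, where the best earlier bounds were $1.436$ and $1.589$. The upper bound comes from an inequality which decouples the three colours of a 3-colouring and leaves three copies of a solved loop model. The lower bound comes from an explicit family of foldings built on the hard hexagon gas. A lower bound on $q_{3d}$ conjectured in 1995 is proved, and shown not to be the exact value.

&nbsp;

Lattice folding describes a polymerised membrane whose bonds cannot stretch, so that it can only deform by creasing along them. The first quantity to ask for is the number of folded states. For the triangular lattice folded in the plane, this was estimated in [1] and obtained exactly in [2] from Baxter's solution of a 3-colouring problem [3].

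The three-dimensional model, in which the membrane lies on the Face Centred Cubic (FCC) lattice, was introduced by Bowick, Di Francesco, Golinelli and Guitter [4]. They estimated its partition function per triangle as $q_{3d}=1.43(1)$, derived the bounds $1.4351\ldots$ and $1.5894\ldots$, and conjectured a further lower bound, close to $1.4356$, which they suggested might be exact. The best bounds we have found in the literature are

$$1.436\le q_{3d}\le 1.589,$$

stated in [5] and quoted again in [6]. The later approximate calculations disagree with each other. The cluster variation method gives $q_{3d}\simeq1.428$ [7,8], whereas the density matrix renormalisation group gives $\ln q_{3d}=0.378(2)$, that is $q_{3d}=1.459(3)$ [6]. No exact solution is known; see [9] for a review.

Here we establish

$$\boxed{\,1.4525<q_{3d}<1.4589\,}$$

which narrows the allowed interval by a factor of about 24. The derivation is analytic. It takes two results from the literature, both due to Baxter: the partition function of planar folding in a staggered field [3], on which the bounds of [4] also rest, and that of hard hexagons [10].

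Section 1 recalls the loop formulation of the model, states these two results and deals with boundary conditions. In section 2 we prove a general inequality for sums over 3-colourings (section 2.1) and deduce the upper bound (section 2.2). In section 3 we obtain a first lower bound from hard hexagons (section 3.1) and improve it with three-body excitations (sections 3.2 and 3.3). Section 4 settles the conjecture of [4] and explains why the two bounds are so close, and section 5 concludes. The infinite products are evaluated in the Appendix.

## 1. Foldings, colourings and loops

### 1.1. The dressed 3-colouring

We take the FCC lattice to be the set of points of $\mathbf Z^3$ with odd coordinate sum. Two points are neighbours when they differ by one of the 12 vectors $\pm\mathbf e_i\pm\mathbf e_j$, $i\ne j$. A folding is a map from the vertices of the triangular lattice to the FCC lattice which sends neighbours to neighbours.

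Let $T_L$ be a triangular domain of side $L$. It has $L^2$ elementary triangles, $3L$ boundary links and $N_V=(L+1)(L+2)/2$ vertices. We write $Z_L$ for its number of foldings up to translation, and

$$q_{3d}=\lim_{L\to\infty}Z_L^{1/L^2}.\tag{1.1}$$

Following [4], give a link the colour $k\in\{1,2,3\}$ if the $k$-th coordinate does not change along it. The three sides of a triangle then have distinct colours. We call any assignment with this property a 3-colouring.

Let $\mathcal D$ be the family of sets of links of $T_L$ which contain exactly one side of each triangle. In a 3-colouring, the links of colour $k$ form a set $D_k\in\mathcal D$. For any $D\in\mathcal D$, the duals of the links *not* in $D$ form disjoint lines on the hexagonal lattice, which together visit each triangle once. A line is either a closed loop or an open path between two boundary links. We denote by $\ell(D)$ the number of closed loops.

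Fix a 3-colouring. The $k$-th coordinate changes by $\pm1$ along each link outside $D_k$. Each triangle has two such links, and the increment on one fixes that on the other. There is no other constraint, since $T_L$ is simply connected, so each line carries one free sign. Each boundary link ends two open paths, so the three systems of lines contain $3L$ open paths in all. This gives the dressed 3-colouring formula of [4],

$$Z_L=2^{3L}\sum_{\text{3-colourings}}2^{\ell(D_1)+\ell(D_2)+\ell(D_3)}.\tag{1.2}$$

### 1.2. Two exact solutions

In a 3-colouring, set $\sigma=+1$ on a triangle if the colours $1,2,3$ follow each other counterclockwise, and $\sigma=-1$ otherwise. Set $\tau=\sigma$ on triangles pointing up and $\tau=-\sigma$ on triangles pointing down. Planar folding in a staggered field $h$ has the partition function

$$Z^{2d}(h)=\sum_{\text{3-colourings}}e^{h\sum\tau}.\tag{1.3}$$

For periodic boundary conditions and $h>0$, its thermodynamic value per triangle is [3]

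$$q_{2d}(h)=e^{h}\prod_{m\ge1}\frac{1-p^{3m-1}}{\sqrt{(1-p^{3m-2})(1-p^{3m})}},\qquad p=e^{-12h}.\tag{1.4}$$

We use the form given in section 5.3 of [4]. It is also the solution of the fully packed loop model with weight $2\cosh6h$ per loop [11]. The function $\ln q_{2d}(h)$ is even and convex by (1.3), hence non-decreasing for $h\ge0$.

The hard hexagon partition function is $\sum_Sx^{|S|}$, summed over the sets $S$ of pairwise non-adjacent vertices of the triangular lattice. Define

$$G(y)=\prod_{m\ge1}\frac1{(1-y^{5m-4})(1-y^{5m-1})},\qquad H(y)=\prod_{m\ge1}\frac1{(1-y^{5m-3})(1-y^{5m-2})}.$$

In the fluid phase, the activity $x$ and the partition function per vertex $\kappa(x)$ are given in terms of a parameter $-1<y<0$ by [10]

$$x=-y\,\frac{H(y)^5}{G(y)^5},\qquad
\kappa=\frac{H(y)^3}{G(y)^2}\prod_{m\ge1}\frac{(1-y^{5m})^2(1-y^{6m-4})(1-y^{6m-3})^2(1-y^{6m-2})}{(1-y^{6m-5})(1-y^{6m-1})(1-y^{6m})^2}.\tag{1.5}$$

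The function $\kappa(x)$ is increasing. It does not depend on the boundary conditions, because any vertex may be left empty.

### 1.3. Boundary conditions

For constrained models such as (1.2) and (1.3), boundary conditions can affect the bulk entropy. We control them by a standard reflection argument. Tile the plane with the images of $T_L$ under repeated reflection in its sides, and let $\rho$ be the map which folds every tile back onto $T_L$.

Consider a large triangle or parallelogram $\Lambda$ with free boundary, containing $K$ whole tiles. A folding is determined by its link vectors, so $\Lambda$ has at most $Z_L^K\,12^{b}$ foldings, where $b$ counts the links outside these tiles. Conversely, at least $12^{-3L}Z_L$ foldings of $T_L$ coincide on the boundary after translation. We may choose one of them independently for each tile and compose with $\rho$, so $\Lambda$ has at least $(12^{-3L}Z_L)^K$ foldings.

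Let first $\Lambda$ and then $L$ tend to infinity. We find that the limit (1.1) exists and is the same for parallelograms. It is therefore the constant defined in [4] through strips with free sides.

The same construction applies to (1.3). A reflection in a lattice line reverses $\sigma$ and exchanges up and down triangles, so it preserves $\tau$. Let $Z_L^{2d}(h)$ be the sum (1.3) on $T_L$ with free boundary. Some colouring of the boundary links carries at least a fraction $3^{-3L}$ of this sum.

The map $\rho$ is invariant under translation by $3L$ times any lattice vector. On a torus with such periods, we can therefore fill each tile independently with a colouring having this boundary. Letting the torus grow, we obtain, for every $L$,

$$Z_L^{2d}(h)\le3^{3L}\,q_{2d}(h)^{L^2}.\tag{1.6}$$

## 2. The upper bound

### 2.1. An inequality for 3-colourings

The summand of (1.2) is a product of three factors, each depending on one colour class only. Let us consider more generally

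$$I=\sum_{\text{3-colourings}}f_1(D_1)\,f_2(D_2)\,f_3(D_3),$$

where $f_1,f_2,f_3$ are arbitrary non-negative functions on $\mathcal D$. We write $\|f\|^2=\sum_{D\in\mathcal D}f(D)^2$.

When a colouring is built one triangle at a time, each step offers at most a binary choice, and this choice can be read from *two* of the three colour classes. This allows one use of the Cauchy–Schwarz inequality per step. The argument is modelled on the Loomis–Whitney inequality [12] and its extensions [13]. There each function depends on a fixed subset of the variables, whereas here the two functions which see a given choice are selected by the earlier choices.

Number the triangles $t_1,\dots,t_N$, with $N=L^2$, so that each one after the first shares a side with an earlier one. Let $E_r$ be the set of sides of $t_1,\dots,t_r$. Let $\mathcal C_r$ be the set of colourings of $E_r$ in which each of these $r$ triangles has three distinct colours. For $c\in\mathcal C_r$, define

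$$W_k(c)=\sum_{\substack{D\in\mathcal D\\ D\cap E_r=c^{-1}(k)}}f_k(D)^2,\tag{2.1}$$

and set

$$\Phi_r=\sum_{c\in\mathcal C_r}\sqrt{W_1(c)\,W_2(c)\,W_3(c)}.$$

For $r=N$, the sum (2.1) has the single term $D=D_k$. For $r=1$, there are six colourings, and $W_k\le\|f_k\|^2$ for each. Hence

$$\Phi_N=I,\qquad\Phi_1\le6\,\|f_1\|\,\|f_2\|\,\|f_3\|.\tag{2.2}$$

We now show that $\Phi_{r+1}\le\Phi_r$. Let $e,e',e''$ be the sides of $t_{r+1}$, with $e\in E_r$. Fix $c\in\mathcal C_r$ and suppose that $c(e)=3$; the other two cases follow by relabelling. Then $c$ has at most two extensions in $\mathcal C_{r+1}$. One, $c'$, gives $(e',e'')$ the colours $(1,2)$, and the other, $c''$, gives them the colours $(2,1)$. If either is incompatible with $c$, we set its $W_k$ equal to zero.

Every set $D$ counted in $W_k(c')$ or in $W_k(c'')$ is also counted in $W_k(c)$. In particular,

$$W_3(c')\le W_3(c),\qquad W_3(c'')\le W_3(c).\tag{2.3}$$

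For $k=1$ and $k=2$, no set is counted for both $c'$ and $c''$, since one extension requires $e'\in D$ and the other requires $e'\notin D$. Thus

$$W_k(c')+W_k(c'')\le W_k(c),\qquad k=1,2.\tag{2.4}$$

By (2.3), the Cauchy–Schwarz inequality and (2.4), the two extensions together contribute to $\Phi_{r+1}$ at most

$$\sqrt{W_3(c)}\,\Big(\sqrt{W_1(c')W_2(c')}+\sqrt{W_1(c'')W_2(c'')}\Big)\le\sqrt{W_1(c)\,W_2(c)\,W_3(c)}.$$

Each element of $\mathcal C_{r+1}$ extends exactly one $c$, so summing over $c$ gives $\Phi_{r+1}\le\Phi_r$. With (2.2), we have proved

$$\sum_{\text{3-colourings}}f_1(D_1)\,f_2(D_2)\,f_3(D_3)\le6\,\|f_1\|\,\|f_2\|\,\|f_3\|.\tag{2.5}$$

### 2.2. Comparison with 2d folding in a field

Take $f_k(D)=2^{\ell(D)}$ for all three colours. Equations (1.2) and (2.5) give

$$Z_L\le6\cdot2^{3L}\,F_L^{3/2},\qquad F_L=\sum_{D\in\mathcal D}4^{\ell(D)}.\tag{2.6}$$

The three systems of loops are now independent, each with weight 4 per loop.

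To bound $F_L$, we expand (1.3) in loops as in [4]. Fix $D_3=D$. Each line of $D$ can be coloured alternately with 1 and 2 in two ways, since closed loops have even length. Along a line, up and down triangles alternate, and so does the order in which the colours 1 and 2 are met. One of the two colourings therefore has $\tau=+1$ at every left turn and $\tau=-1$ at every right turn, and the other has the opposite signs.

On a closed loop the numbers of left and right turns differ by 6, so the loop receives the weight $2\cosh6h$. An open path receives a weight of at least 2. Choosing $h=h_4$ with $2\cosh6h_4=4$, we get

$$F_L\le Z_L^{2d}(h_4)\le3^{3L}\,q_{2d}(h_4)^{L^2},\tag{2.7}$$

where the second step is (1.6).

We have $e^{6h_4}=2+\sqrt3$, so that $p=7-4\sqrt3$ in (1.4). Inserting (2.7) into (2.6) and letting $L\to\infty$, we arrive at

$$q_{3d}\le q_{2d}(h_4)^{3/2}=(2+\sqrt3)^{1/4}\prod_{m\ge1}\left[\frac{(1-p^{3m-1})^2}{(1-p^{3m-2})(1-p^{3m})}\right]^{3/4}<1.4589.\tag{2.8}$$

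The numerical value is obtained in (A.1).

## 3. Lower bounds

### 3.1. A hard hexagon gas

Divide the vertices of $T_L$ into the three usual sublattices, which we call types 1, 2 and 3. Adjacent vertices have different types. Give each vertex $v$ a sign $\epsilon_v$. If $v$ has type $i$, we call $\epsilon_v\mathbf e_i$ its *default position*. Placing all vertices in their default positions gives a folding for any choice of signs. These are the $2^{N_V}$ foldings on a single octahedron [4,8].

Now choose a set $S$ of pairwise non-adjacent interior vertices, which we call *tips*. For each tip $u$, require that those of its neighbours which have the same type also have the same sign. Suppose that $u$ has type $i$, and that its neighbours of types $j$ and $k$ have signs $\epsilon'$ and $\epsilon''$. We move $u$ to

$$\epsilon_u\mathbf e_i+\epsilon'\mathbf e_j+\epsilon''\mathbf e_k.\tag{3.1}$$

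This point is adjacent to both $\epsilon'\mathbf e_j$ and $\epsilon''\mathbf e_k$, so we still have a folding.

Each tip imposes four equalities between signs, which leaves at least $2^{N_V-4|S|}$ choices. The positions determine $S$ and all the signs. A corner of $T_L$ has only two possible positions, so each translation class contains at most two of these maps. Hence $Z_L\ge2^{N_V-1}\sum_S16^{-|S|}$. Since $N_V\sim L^2/2$, the value (A.2) of $\kappa$ gives

$$q_{3d}\ge\sqrt{2\,\kappa(1/16)}>1.4515.\tag{3.2}$$

A single tip is the local excitation of weight $1/16$ found in the Appendix of [4], where it was placed on one sublattice only. The gain in (3.2) comes from using all three.

### 3.2. Trefoils

We call *trefoil* a set of three tips adjacent to a common vertex $o$, its *centre*. The tips alternate with three non-tips around $o$, and $o$ is an interior vertex which is not a tip.

If two trefoils have adjacent centres, the two common neighbours of these centres are tips of both. Therefore *disjoint trefoils never have adjacent centres*.

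The centre of a trefoil can leave its default position. Let $o$ have type $i$, let the tips $u_1,u_2,u_3$ have type $j$, and let $k$ be the third type. We say that the trefoil is *released* when we discard the sign $\epsilon_o$ and omit $o$ from the sign conditions of the three tips. The remaining conditions have two effects. The two other neighbours of $u_r$ of type $i$ share a sign $\alpha_r$, and all the neighbours of type $k$ of the three tips share a sign $\gamma$. With $\beta_r=\epsilon_{u_r}$, the neighbours of $o$ sit at

$$\gamma\,\mathbf e_k\qquad\text{and}\qquad\alpha_r\mathbf e_i+\beta_r\mathbf e_j+\gamma\,\mathbf e_k,\quad r=1,2,3.\tag{3.3}$$

Each position in Table I is adjacent to all the points (3.3), provided the two equalities beside it hold.

| position of $o$ | condition |
|---|---|
| $\alpha_1\mathbf e_i+2\gamma\,\mathbf e_k$ | $\alpha_1=\alpha_2=\alpha_3$ |
| $\beta_1\mathbf e_j$ | $\beta_1=\beta_2=\beta_3$ |
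| $\beta_1\mathbf e_j+2\gamma\,\mathbf e_k$ | $\beta_1=\beta_2=\beta_3$ |

**Table I:** The three options for the centre of a released trefoil.

Let us release a family $R$ of pairwise disjoint trefoils of $S$, and choose one option for each. A tip is then adjacent to at most one released centre. The neighbours of a released centre are its own three tips and three vertices in default position. Every link has therefore been checked above, and the result is a folding.

Different data give different maps. Indeed the tips are the vertices with three non-zero coordinates, and the released centres are the other vertices not in a default position. The options and the signs can then be read off.

To count the allowed signs, define for $k=1,2,3$ a plane graph $\Gamma_k$. Its vertices are the vertices of type $k$ other than released centres, together with the tips of the other two types. Its edges are the lattice links joining a vertex of the first kind to one of the second. Every component of $\Gamma_k$ contains a vertex of type $k$.

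Apart from Table I, the sign conditions say exactly that the vertices of type $k$ in a component of $\Gamma_k$ have equal signs. They thus have $2^C$ solutions, where $C$ is the total number of components of the three graphs. These graphs have altogether $N_V-|R|+2|S|$ vertices and $6|S|-3|R|$ edges. If they have $B$ bounded faces in all, Euler's relation gives

$$C=N_V-4|S|+2|R|+B.\tag{3.4}$$

Let $\nu$ be the number of trefoils of $S$ which are disjoint from all those of $R$. Consider one of these, or a trefoil of $R$. No neighbour of its centre is a released centre. The hexagon around its centre is therefore a face of $\Gamma_k$, where $k$ is the type of the three non-tips on that hexagon. Distinct trefoils give distinct faces, so $B\ge|R|+\nu$.

There are $3^{|R|}$ choices of options, and each adds $2|R|$ equalities between signs. By (3.4), the pair $(S,R)$ yields at least

$$3^{|R|}\,2^{C-2|R|}\ge2^{N_V-4|S|}\;6^{|R|}\,2^{\nu}\tag{3.5}$$

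maps.

Finally, $2^\nu$ is at least the number of families $P\supseteq R$ of pairwise disjoint trefoils of $S$, and $\sum_{R\subseteq P}6^{|R|}=7^{|P|}$. Summing (3.5) over $S$ and $R$, we get

$$Z_L\ge2^{N_V-1}\,\Xi,\qquad\Xi=\sum_{S,P}16^{-|S|}\,7^{|P|}.\tag{3.6}$$

An isolated trefoil is thus enhanced by a factor $1+7=8$. The three-body weight 4 found in [4] accounts for the default position and the first line of Table I.

### 3.3. Bounding the gas of tips and trefoils

The sum $\Xi$ describes a gas with two kinds of particles: single tips of activity $x=1/16$, and trefoils of activity $w=7x^3=7/4096$. Two particles exclude each other when a tip of one is equal or adjacent to a tip of the other.

The tips of a trefoil $\theta$ and their neighbours form a set $U$ of 16 vertices. It consists of a star, made of the centre and the three tips, and of a surrounding cycle of length 12. Ignoring the exclusion between the star and the cycle, we bound the partition function of single tips in $U$ by

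$$Y=\big[(1+x)^3+x\big]\big[1+12x+54x^2+112x^3+105x^4+36x^5+2x^6\big]<2.512.\tag{3.7}$$

The possible trefoils are the elementary triangles of the three sublattices. The set $U$ meets these sublattices in a triangle of 3 vertices, a triangle of 6 vertices and a hexagon of 7 vertices. These touch 13, 22 and 24 elementary triangles respectively, one of which is $\theta$ itself. A trefoil therefore excludes at most 58 others.

List the possible trefoils in $T_L$ as $\theta_1,\dots,\theta_M$, where $M=2N_V-O(L)$. Let $d_r$ be the number of earlier trefoils excluded by $\theta_r$. Each excluded pair is counted once, so $\sum_rd_r\le29M$.

Let $\Xi_r$ be the partition function in which all single tips, but only the trefoils $\theta_1,\dots,\theta_r$, are allowed. Then $\Xi_0$ is the hard hexagon sum and $\Xi_M=\Xi$. Let $\Xi'_{r-1}$ be the part of $\Xi_{r-1}$ coming from configurations compatible with $\theta_r$. We have

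$$\Xi_r=\Xi_{r-1}+w\,\Xi'_{r-1},\qquad\Xi_{r-1}\le Y(1+w)^{d_r}\,\Xi'_{r-1}.\tag{3.8}$$

For the inequality, split a configuration into the particles compatible with $\theta_r$, the single tips it excludes and the trefoils it excludes. Then drop the exclusions between these three groups and within the last one.

It follows from (3.8) that

$$\ln\frac{\Xi_r}{\Xi_{r-1}}\ge g(d_r),\qquad g(d)=\ln\left(1+\frac{w}{Y(1+w)^d}\right).$$

The function $g$ is convex and decreasing, so $\sum_rg(d_r)\ge M\,g(29)$. With (3.6), this gives

$$q_{3d}\ge\sqrt{2\,\kappa(1/16)}\,\left(1+\frac{w}{Y(1+w)^{29}}\right)>1.4525.\tag{3.9}$$

The numerical value is obtained in (A.3).

## 4. Discussion

### 4.1. The conjectured value of $q_{3d}$

Let $D^0$ be one colour class of the foldings on a single octahedron. Its closed loops are hexagons, and $\ell(D^0)=L^2/6+O(L)$. Let $q_{BR}$ be the growth rate per triangle of the sum (1.2) restricted to $D_1=D^0$. Section 6.1 of [4] conjectures that

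$$q_{3d}\ge q_{2d}(h^{***}),\qquad 2\cosh6h^{***}=q_{BR}^{\,6},\tag{4.1}$$

and raises the possibility of equality. The constant $q_{BR}$ was only estimated there, by a truncated series, but we can bound it from above.

In (2.5), take $f_2=f_3=2^{\ell}$, and take $f_1$ equal to $2^{\ell(D^0)}$ at $D^0$ and to zero elsewhere. The restricted sum is then at most $6\cdot2^{3L}\,2^{\ell(D^0)}F_L$. By (2.7) and (A.1),

$$q_{BR}^{\,6}\le2\,q_{2d}(h_4)^6<9.06<9+\tfrac19,$$

so that $e^{6h^{***}}<9$. At $e^{6h}=9$ we have $p=1/81$, and (1.4) gives

$$\ln q_{2d}(h)=0.366204+0.006211-0.000152+\dots<0.3723.$$

Since $q_{2d}$ is non-decreasing and $\ln q_{3d}>0.3733$ by (A.3), the inequality (4.1) is true and strict.

### 4.2. Arbitrary loop weight

The closeness of the two bounds is easier to understand if the weight 2 per line in (1.2) is replaced by a large number $n$. Call $q(n)$ the resulting growth rate.

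Section 2 applies with $f_k=n^\ell$. For the lower bound, the foldings of section 3.1 with a given $S$ all have the same colouring. This colouring determines $S$, as the set of vertices whose six links have all changed colour. Since it carries at least $2^{N_V-4|S|-1}$ foldings, it has at least $N_V-4|S|-1$ lines. Hence

$$\sqrt{n\,\kappa(n^{-4})}\le q(n)\le q_{2d}(h)^{3/2},\qquad2\cosh6h=n^2.\tag{4.2}$$

Expanding (1.4) and (1.5), we find that the two sides agree up to and including the first correction:

$$\ln q(n)=\tfrac12\ln n+\tfrac12\,n^{-4}+O(n^{-8}).\tag{4.3}$$

The inequality (2.5) thus loses nothing on the ground state or on isolated excitations. By comparison, the Hölder bound of [4] leads to the loop weight $2n^3$, and exceeds $\ln q(n)$ by $\frac16\ln2$ even as $n\to\infty$.

## 5. Conclusion

The folding entropy per triangle of the triangular lattice on the FCC lattice satisfies

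$$0.3733<\ln q_{3d}<0.3777,$$

which fixes the first two decimals, $q_{3d}=1.45\ldots$ This rules out the transfer matrix extrapolation $1.43(1)$ and the proposed exact value of [4]. It is compatible with the estimate $\ln q_{3d}=0.378(2)$ of [6], in the lower half of its error bar.

The exact value of $q_{3d}$ remains unknown. The proof of (2.5) uses only the connectedness of the triangulation, so it also applies to other 3-colouring models whose weight factorises over the colours, on regular or irregular lattices.

## Appendix. Evaluation of the products

For the upper bound, $p=7-4\sqrt3=0.07179677\ldots$, and (1.4) reads

$$\begin{aligned}\ln q_{2d}(h_4)&=\tfrac16\ln(2+\sqrt3)-\tfrac12\ln(1-p)+\ln(1-p^2)\\&\qquad-\tfrac12\ln(1-p^3)-\tfrac12\ln(1-p^4)+\ln(1-p^5)+\dots\\&=0.2194930+0.0372523-0.0051681\\&\qquad+0.0001851+0.0000133-0.0000019+\dots\end{aligned}$$

The omitted terms total at most $\sum_{m\ge6}p^m/(1-p^m)<2\cdot10^{-7}$ in absolute value. Therefore

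$$\ln q_{2d}(h_4)<0.251775,\qquad\ln q_{3d}<0.377663,\qquad q_{3d}<1.4589.\tag{A.1}$$

For the lower bound, put $y=-t$ in (1.5). The products begin as

$$x=t\left[\frac{(1+t)(1-t^4)}{(1-t^2)(1+t^3)}\right]^5\cdots,\qquad\kappa=\frac{(1+t)(1-t^4)^3(1+t^5)}{(1-t^2)^2(1+t^3)}\cdots$$

The omitted factors are powers of $1-y^m$ with $m\ge6$ and exponents at most 5 in absolute value. At $t=0.0487$ they change each logarithm by less than $10^{-7}$. At this value, $x=0.06247\ldots<1/16$ and

$$\ln\kappa=0.04755130+0.00474901-0.00011549-0.00001687+0.00000027+\dots$$

Since $\kappa$ increases with $x$,

$$\ln\kappa(1/16)>0.052168.\tag{A.2}$$

Finally $(1+w)^{29}<1.0508$, so that $Y(1+w)^{29}<2.64$ and $g(29)>0.000647$. Equation (3.9) becomes

$$\ln q_{3d}>0.346573+0.026084+0.000647=0.373304,\qquad q_{3d}>1.4525.\tag{A.3}$$
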